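\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rwspt}{\mathrm{RWSPT}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{A Short Proof of the Exact Robustness of Smith's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that Smith's rule is run on processing-time estimates that are
accurate within a factor $\alpha$. Ayalon and Cohen showed that its
worst-case ratio on identical parallel machines is an explicit algebraic
curve with three branches, which starts at $(1+\sqrt2)/2$ and equals
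$\sqrt\alpha$ for $\alpha\geq4$. We give a short, self-contained proof of
their full theorem.

We put a price on machine time and compare the list schedule with an
arbitrary schedule, one job at a time. The slack in this comparison has a
convex derivative, so by Rolle's theorem a single double zero makes it
nonnegative everywhere. The same prices evaluate the matching instances.
The proof needs no reduction to extreme errors, no fragmented instance, no
separate single-machine theorem, and no resultants or Sturm sequences.
\end{abstract}

\section{Introduction}

Consider $n$ jobs, all available at time zero, to be run without preemption
on $m$ identical machines. Job $j$ has processing time $p_j>0$ and weight
$w_j>0$, and the goal is to minimize $\sum_jw_jC_j$, where $C_j$ is its
completion time. Smith's rule lists the jobs by nonincreasing $w_j/p_j$ and
starts the next one whenever a machine is free. It is optimal on one
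machine~\cite{smith}. On parallel machines its worst-case ratio is
$(1+\sqrt2)/2$, by a theorem of Kawaguchi and Kyan~\cite{kk}.

\paragraph*{Prediction model.}
In the model of Ayalon and Cohen~\cite{ac}, the scheduler sees the weights
and nominal times $\mu_j>0$ with
\[
  \mu_j\leq p_j\leq\alpha\mu_j\qquad\text{for all }j,
\]
where $\alpha\geq1$ is the \emph{distortion}. The rule $\rwspt$ is list
scheduling by nonincreasing nominal ratio $w_j/\mu_j$. Let $\cR(\alpha)$ be
the supremum of its cost divided by the optimal cost for the true times
$p_j$. The supremum ranges over all $m$ and $n$, all data of distortion
$\alpha$, and all ways of breaking ties.

\paragraph*{Our main result.}
We give a new proof of the main theorem of~\cite{ac}.

\begin{theorem}[Ayalon and Cohen {\cite[Theorem~1.1]{ac}}]\label{thm:main}
For every $\alpha\geq1$ we have $\cR(\alpha)=\cL(\alpha)$, where $\cL$ is the
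function defined in~\eqref{eq:curve}. In particular,
$\cR(\alpha)=\sqrt\alpha$ for $\alpha\geq4$. The supremum does not change if
the nominal ratios must be pairwise distinct.
\end{theorem}

The proof uses no outside result beyond elementary calculus. We do not
revisit the other contributions of~\cite{ac}, namely the lower bound for
arbitrary deterministic algorithms and the guarantees for precomputed
assignments.

\subsection{Our techniques}

\paragraph*{Prices for machine time.}
The original upper bound first moves every error to an end of its allowed
range. It then fragments the instance, writes the optimum as a quadratic
form in the machine loads, and separates this form using superadditive
envelopes. We replace these steps by one inequality per job. Each job pays a
time-dependent price for the interval it occupies, under one tariff in the
list schedule and another in the comparison schedule. The tariffs are
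balanced so that they cancel when the inequalities are summed. The argument
applies directly to jobs of any size and any admissible error.

\paragraph*{One contact suffices.}
What remains is to show that a function $F$ of one variable is nonnegative.
In~\cite{ac} the corresponding function is examined on three ranges for each
of two branches, with supporting sign computations. We observe that $F'$ is
convex. Hence $F\geq0$ follows from a double zero of $F$ at the length of the
large jobs in the lower-bound instance. The prices also evaluate that
instance without distinguishing its two packing regimes. The branch
$\alpha\geq4$ is the case with no large jobs.

\paragraph*{A parameter for the middle branch.}
The middle branch is a root $r$ of a quartic, which is isolated and located
in~\cite{ac} by two resultants and a Sturm sequence. The substitution
$k=\alpha/(2(\alpha-r))$ turns the quartic equation into
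$r/(r-1)^2=2k(4k-k^2-2)$. Both sides are monotone on the relevant range, and
each inequality we need becomes a product of linear factors in $k$.

\subsection{Related work}

The closest work is~\cite{ac}. The curve $\cL$, the three-class instances,
the perturbation that removes ties, and the cut at the smallest machine load
are all taken from that paper. After rescaling, our conditions
\eqref{eq:balance} and $F\geq0$ are its tight prefix condition and its suffix
condition. Our contribution is the way these conditions are derived and
verified. The error model comes from work of Azar, Leonardi, and Touitou on
flow time~\cite{alt21,alt22}.

For $\alpha=1$, Schwiegelshohn~\cite{schw} simplified the proof of Kawaguchi
and Kyan, and J\"ager and Skutella~\cite{js} refined his argument for each
fixed $m$. Kashaev~\cite{kashaev} obtained the constant by dual fitting for a
semidefinite program. Von Aspern, Schulz, and Vairo~\cite{asv} recently gave
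a short proof from a water-filling linear program, which also avoids
fragmenting the jobs. These papers do not treat adversarial distortion.

Lemma~\ref{lem:layers} is the standard summation by parts, as used
in~\cite{js,asv}. Identity~\eqref{eq:busy} is the familiar relation between
completion time and mean busy time~\cite{gqssw}. Prices for time are the dual
variables of the capacity constraints in time-indexed
relaxations~\cite{dw}, and fitting them to an algorithm is a well-known
method in scheduling~\cite{agk}.

\subsection{Organization}

Section~\ref{sec:prices} gives the one reduction we use and defines the
prices. Section~\ref{sec:exact} describes the curve and proves the lower and
upper bounds for general parameters. Section~\ref{sec:parameters} chooses the
parameters on each branch and completes the proof.

\section{A structural reduction and prices for machine time}
\label{sec:prices}

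Fix $\alpha\geq1$. We write $\beta:=\alpha-1$ and $x_+:=\max\{x,0\}$.

\subsection{Reduction to bounded densities}

\begin{lemma}[Summation by parts]\label{lem:layers}
Suppose that
\begin{equation}\label{eq:goal}
  \sum_j\kappa_jp_jC_j\leq\rho\sum_j\kappa_jp_jC_j^*
\end{equation}
whenever all $\kappa_j\in[1,\alpha]$, the $C_j$ come from a list schedule in
any order, and the $C_j^*$ come from any feasible schedule of the same jobs
on the same machines. Then $\cR(\alpha)\leq\rho$.
\end{lemma}

\begin{proof}
Number the jobs in $\rwspt$ order and let $C_j^*$ be optimal completion
times. Put $\kappa_j:=\alpha\mu_j/p_j\in[1,\alpha]$,
$\sigma_j:=w_j/(\alpha\mu_j)$, and $\sigma_{n+1}:=0$. The $\sigma_j$ are
nonincreasing, and
\[
  \sum_jw_j(\rho C_j^*-C_j)
  =\sum_{i=1}^n(\sigma_i-\sigma_{i+1})
   \sum_{j\leq i}\kappa_jp_j(\rho C_j^*-C_j).
\]
Restricted to the first $i$ jobs, the list schedule is still a list schedule
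and the optimal schedule is still feasible. So every inner sum is
nonnegative.
\end{proof}

We call $\kappa_j$ the \emph{density} of job $j$. A job of density $\kappa$
that runs in the interval $I=[C-p,C]$ has cost
\begin{equation}\label{eq:busy}
  \kappa pC=\int_I\kappa t\,dt+\frac{\kappa p^2}{2}.
\end{equation}

\subsection{The two prices}

Take parameters $\rho>1$, $0<u\leq1$, and $\lambda\geq1$, and put
$\ell:=\rho+u$. For $t\geq0$ define
\[
  g(t):=(\lambda-t)_++\beta(1-t)_+,
  \qquad
  h(t):=\rho\lambda-t-\beta(t-\rho)_+.
\]
The price $g$ is charged in the comparison schedule. The price $h$, which may
be negative, is charged in the list schedule up to time $\ell$. For all
$\kappa\in[1,\alpha]$ and $t,t'\geq0$,
\begin{equation}\label{eq:pointwise}
  \kappa t+h(t)\ \leq\ \rho(\lambda+\kappa-1)\ \leq\
  \rho\bigl(\kappa t'+g(t')\bigr).
\end{equation}
Indeed, since $0\leq\kappa-1\leq\beta$,
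\[
  \kappa t+h(t)\leq\rho\lambda+(\kappa-1)\min\{t,\rho\},
  \qquad
  \kappa t'+g(t')\geq\max\{t',\lambda\}+(\kappa-1)\max\{t',1\}.
\]
Both inequalities in~\eqref{eq:pointwise} are equalities if $\kappa=1$,
$t\leq\rho$, and $1\leq t'\leq\lambda$. The same is true if $\kappa=\alpha$,
$t\geq\rho$, and $t'\leq1$.

We say that the parameters are \emph{balanced} if
$\int_0^\ell h=\rho\int_0^\infty g$. Evaluating the integrals gives two
equivalent forms of this condition:
\begin{equation}\label{eq:balance}
  2\rho\lambda\ell=\ell^2+\beta u^2+\rho(\lambda^2+\beta)
  \quad\Longleftrightarrow\quad
  \rho(\lambda-\ell)^2+\beta(\rho+u^2)=(\rho-1)\ell^2.
\end{equation}
Finally, define the \emph{slack}
\begin{equation}\label{eq:slack}
  F(q):=\rho\Bigl(\alpha q^2+\int_0^qg\Bigr)-\alpha q(\ell+q)
  \qquad(q\geq0).
\end{equation}
For a job of length $q$ and density $\alpha$, it compares the priced cost of
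starting at time $0$, multiplied by $\rho$, with the cost of starting at
time $\ell$.

\section{Exact robustness on parallel machines}\label{sec:exact}

\subsection{The exact curve}

We recall the definition from~\cite{ac}. Put
\[
  s_0:=\frac{1+\sqrt{33}}4,\qquad
  s_+:=1+\frac1{\sqrt2},\qquad
  \alpha_0:=\frac{17+\sqrt{33}}{12}.
\]
For $1\leq\alpha\leq\alpha_0$, determine $s\in[s_0,s_+]$ and then
$L_1(\alpha)$ by
\begin{equation}\label{eq:first}
  \alpha=\frac{2s^2(3-s^2)}{(s-1)^2},
  \qquad
  L_1(\alpha):=\frac{s(2-s)}{2s-3}.
\end{equation}
For $\alpha_0<\alpha<4$, let $L_2(\alpha)$ be the root of
\[
  P_\alpha(r):=\alpha^3(r+1)^2-4\alpha^2r(2r^2-r+2)
   +4\alpha r^2(2r^2-r+2)-4r^4
\]
in the interval $\sqrt\alpha<r<3\alpha/(\alpha+2)$. The curve is
\begin{equation}\label{eq:curve}
  \cL(\alpha):=
  \begin{cases}
    L_1(\alpha),&1\leq\alpha\leq\alpha_0,\\
    L_2(\alpha),&\alpha_0<\alpha<4,\\
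    \sqrt\alpha,&\alpha\geq4.
  \end{cases}
\end{equation}

\begin{lemma}[Parametrizing the branches]\label{lem:branches}
The function $\cL$ is well defined. Let $H(k):=2k(4k-k^2-2)$. If
$\alpha_0<\alpha<4$, $\rho=L_2(\alpha)$, and $\delta=\rho-1$, then for some
$k\in(1,2)$,
\begin{equation}\label{eq:second}
  \alpha=\frac{2k\rho}{2k-1},\qquad
  \rho=\delta^2H(k),\qquad
  \frac1{2k-1}<\delta<\frac1k.
\end{equation}
\end{lemma}

\begin{proof}
On $[s_0,s_+]\subset(5/3,\sqrt3)$, the expression for $\alpha$
in~\eqref{eq:first} is the product of the positive decreasing functions
$2(s/(s-1))^2$ and $3-s^2$. It equals $1$ at $s_+$. At $s_0$, where
$2s^2=s+4$, it equals $(s_0+4)/3=\alpha_0$. So $L_1$ is well defined.

For $1<r<\alpha$, put $k:=\alpha/(2(\alpha-r))>1/2$. Writing
$(r+1)^2=(r-1)^2+4r$ and $2r^2-r+2=2(r-1)^2+3r$, we get
\begin{align*}
  P_\alpha(r)
  &=4r(\alpha-r)^3-\alpha(r-1)^2\bigl(8r(\alpha-r)-\alpha^2\bigr)\\
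  &=4(\alpha-r)^3\bigl(r-(r-1)^2H(k)\bigr).
\end{align*}
Thus $r$ is a root exactly when $r/(r-1)^2=H(k)$. The left side decreases in
$r$, and $k$ increases in $r$. The cubic $H$ increases on $[1/2,7/3]$,
because $H'$ is concave and positive at both ends. On the defining interval
of $L_2$ we have $k<(\alpha+2)/(2(\alpha-1))<7/3$, since
$\alpha>\alpha_0>20/11$. Hence that interval contains at most one root.

For existence, let $k$ run from $1$ to $2$ and define $\rho>1$ by
$\rho/(\rho-1)^2=H(k)$. Then $\rho$ moves continuously from $2$ to
$(17+\sqrt{33})/16$, and $2k\rho/(2k-1)$ moves from $4$ to $\alpha_0$. So
some $k\in(1,2)$ satisfies both equations in~\eqref{eq:second}. The first
says that $k=\alpha/(2(\alpha-\rho))$, so $P_\alpha(\rho)=0$.

The decreasing function $x\mapsto(1+x)/x^2$ takes the values $2k(2k-1)$,
$H(k)$, and $k(k+1)$ at $1/(2k-1)$, $\delta$, and $1/k$, respectively. Since
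\[
  2k(2k-1)-H(k)=2k(k-1)^2>0,
  \qquad
  H(k)-k(k+1)=k(k-1)(5-2k)>0,
\]
the two inequalities in~\eqref{eq:second} follow. The first is equivalent to
$\rho^2>\alpha$. The second reads $\alpha(\rho-1)<2(\alpha-\rho)$, that is,
$\rho<3\alpha/(\alpha+2)$. Hence $\rho=L_2(\alpha)$.
\end{proof}

\subsection{The lower-bound instance}

\begin{lemma}[Three classes]\label{lem:lower}
Suppose that the parameters are balanced, and that some $b\geq1$ satisfies
$(1-u)F(b)=0$ and
\begin{equation}\label{eq:load}
  u\lambda+(1-u)(\lambda-b)_+=\ell.
\end{equation}
Then $\cR(\alpha)\geq\rho$, even for instances with distinct nominal ratios.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.65cm,font=\small]
  \node[anchor=east] at (-0.1,1.5) {fraction $1-u$};
  \node[anchor=east] at (-0.1,0.4) {fraction $u$};
  \node[anchor=west] at (-0.1,2.5) {\textbf{List schedule}};
  \foreach \y in {0,1.1}{
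    \draw[fill=green!25] (0,\y) rectangle node {$S$} ++(1.45,0.8);
    \draw[fill=blue!20] (1.45,\y) rectangle node {$M$} ++(0.82,0.8);}
  \draw[fill=red!25] (2.27,1.1) rectangle node {$L$} ++(2.03,0.8);
  \draw[->] (0,-0.3) -- (4.6,-0.3);
  \foreach \x/\t in {0/0,1.45/\rho,2.27/\ell,4.3/\ell+b}
    \draw (\x,-0.2) -- (\x,-0.4) node[below] {$\t$};
  \begin{scope}[shift={(5.4,0)}]
    \node[anchor=west] at (-0.1,2.5) {\textbf{Comparison schedule}};
    \draw[fill=red!25] (0,1.1) rectangle node {$L$} ++(2.03,0.8);
    \draw[fill=green!25] (2.03,1.1) rectangle node {$S$} ++(0.61,0.8);
    \draw[fill=blue!20] (0,0) rectangle node {$M$} ++(1,0.8);
    \draw[fill=green!25] (1,0) rectangle node {$S$} ++(1.64,0.8);
    \draw[->] (0,-0.3) -- (3.1,-0.3);
    \foreach \x/\t in {0/0,1/1,2.03/b,2.64/\lambda}
      \draw (\x,-0.2) -- (\x,-0.4) node[below] {$\t$};
  \end{scope}
\end{tikzpicture}
\caption{The limiting schedules of Lemma~\ref{lem:lower}, drawn for
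$\alpha=2$. When $b\geq\lambda$, the upper $S$-block on the right is empty.}
\label{fig:lower}
\end{figure}

\begin{proof}
On $m$ machines, take the following jobs, all of nominal ratio $\alpha$:
\[
\begin{array}{c|ccccc}
 &\text{number}&p_j&\mu_j&w_j&\text{density }w_j/p_j\\ \hline
 S&m^2&\rho/m&\rho/(\alpha m)&\rho/m&1\\
 M&m^2&u/m&u/m&\alpha u/m&\alpha\\
 L&\lfloor(1-u)m\rfloor&b&b&\alpha b&\alpha
\end{array}
\]
List them in the order $S,M,L$. Every machine then runs $S$-jobs in
$[0,\rho]$ and $M$-jobs in $[\rho,\ell]$, and the $L$-jobs start at $\ell$;
see Figure~\ref{fig:lower}.

In the comparison schedule, the $L$-jobs start at time $0$ on separate
machines. The $M$-jobs are spread evenly over the other machines, where they
end at time $1+O(1/m)$. Each $S$-job is then appended to a least loaded
machine. Raising all machines to a level $t\geq1$ takes volume
$u(t-1)+(1-u)(t-b)_++O(1/m)$ per machine. The main term grows at rate at
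least $u$, and by~\eqref{eq:load} it equals $\rho$ at $t=\lambda$. So the
$S$-jobs fill the machines up to level $\lambda+O(1/m)$.

Let $A$ and $A^*$ be the limits, as $m\to\infty$, of the list cost and the
comparison cost divided by $m$. For $S$- and $M$-jobs, the last term
of~\eqref{eq:busy} disappears in the limit. In the limiting comparison
schedule, every machine is busy on $[0,\lambda]$, which contains the support
of $g$. There the $M$-work lies in $[0,1]$ and the $S$-work lies in
$[1,\lambda]$. Hence all $S$- and $M$-work falls under the equality cases
of~\eqref{eq:pointwise}, in both schedules. Adding cost and price class by
class gives
\begin{align*}
  A+\int_0^\ell h
  &=\rho\bigl(\rho\lambda+u(\lambda+\beta)\bigr)+(1-u)\,\alpha b(\ell+b),\\
  A^*+\int_0^\infty g
  &=\rho\lambda+u(\lambda+\beta)+(1-u)\Bigl(\alpha b^2+\int_0^bg\Bigr).
\end{align*}
Multiply the second line by $\rho$ and subtract the first. By balance,
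$\rho A^*-A=(1-u)F(b)=0$. The comparison schedule is feasible, so
$\cR(\alpha)\geq A/A^*=\rho$.

To remove ties, multiply the weight of the $j$th of the $n$ listed jobs by
$1+\varepsilon(n-j)$. The list becomes the only valid one, and each cost
changes by a factor between $1$ and $1+\varepsilon n$. Let
$\varepsilon\to0$ for each fixed $m$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}[Price certificate]\label{lem:upper}
If the parameters are balanced and $F(q)\geq0$ for all $q\geq0$, then
$\cR(\alpha)\leq\rho$.
\end{lemma}

\begin{proof}
We prove~\eqref{eq:goal}. If the list schedule leaves a machine empty, then
all jobs start at time $0$ and $C_j\leq C_j^*$. Otherwise, choose the unit of
time so that its smallest final machine load is $\ell$. Then every machine is
busy throughout $[0,\ell]$, and no job starts after $\ell$.

Consider a job of length $p$ and density $\kappa$. Suppose it occupies
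$I=[C-p,C]$ in the list schedule and $I^*=[C^*-p,C^*]$ in the other schedule.
We claim that
\begin{equation}\label{eq:job}
  \kappa pC+\int_{I\cap[0,\ell]}h
  \ \leq\ \rho\Bigl(\kappa pC^*+\int_{I^*}g\Bigr).
\end{equation}
Summed over all jobs, the integrals of $h$ give exactly $m\int_0^\ell h$. The
integrals of $g$ give at most $m\int_0^\infty g$, because $g\geq0$. By
balance, the claim therefore implies~\eqref{eq:goal}.

To prove the claim, let $q:=(C-\ell)_+\leq p$. Let $I_1^*$ be the first $p-q$
time units of $I^*$, and let $I_2^*$ be the last $q$. Since $I\cap[0,\ell]$
and $I_1^*$ have the same length, \eqref{eq:pointwise} gives
\begin{equation}\label{eq:early}
  \int_{I\cap[0,\ell]}\bigl(\kappa t+h(t)\bigr)\,dt
  \leq\rho\int_{I_1^*}\bigl(\kappa t+g(t)\bigr)\,dt.
\end{equation}
Next, $\kappa t+g(t)\geq\frac\kappa\alpha(\alpha t+g(t))$, and
$\alpha t+g(t)=\max\{t,\lambda\}+\beta\max\{t,1\}$ is nondecreasing. Using
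this and then $F(q)\geq0$, we obtain
\begin{align}
  \rho\int_{I_2^*}\bigl(\kappa t+g(t)\bigr)\,dt
  &\geq\frac{\rho\kappa}\alpha\int_0^q\bigl(\alpha t+g(t)\bigr)\,dt
   \geq\kappa q(\ell+q)-\frac{\rho\kappa q^2}2\notag\\
  &=\int_\ell^{\ell+q}\kappa t\,dt-(\rho-1)\frac{\kappa q^2}2.
  \label{eq:late}
\end{align}
Finally, $q\leq p$ gives
$\kappa p^2/2+(\rho-1)\kappa q^2/2\leq\rho\kappa p^2/2$. Combining this
with~\eqref{eq:early} and~\eqref{eq:late}, and applying~\eqref{eq:busy} in
both schedules, proves~\eqref{eq:job}.
\end{proof}

\begin{lemma}[One contact suffices]\label{lem:rolle}
If $F(b)=F'(b)=0$ for some $b>0$, then $F(q)\geq0$ for all $q\geq0$.
\end{lemma}

\begin{proof}
The derivative
\begin{equation}\label{eq:derivative}
  F'(q)=\rho g(q)+2\alpha(\rho-1)q-\alpha\ell
\end{equation}
is continuous and convex, because $g$ is. Since $F(0)=F(b)=0$, Rolle's
theorem gives a second zero $a\in(0,b)$ of $F'$. By convexity, $F'\leq0$ on
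$[a,b]$ and $F'\geq0$ elsewhere. So $F$ rises from $0$, falls back to $0$ at
$b$, and never decreases again.
\end{proof}

\section{Extremal parameters and the main theorem}\label{sec:parameters}

Lemmas~\ref{lem:lower}--\ref{lem:rolle} give both halves of
Theorem~\ref{thm:main} once we find parameters with $\rho=\cL(\alpha)$ and a
length $b\geq1$ such that
\begin{equation}\label{eq:system}
  \eqref{eq:balance}\text{ and }\eqref{eq:load}\text{ hold,}
  \qquad F(b)=F'(b)=0.
\end{equation}
These are four equations in $\rho,u,\lambda,b$. The first two branches of
$\cL$ are their solutions with $b\geq\lambda$ and $b<\lambda$, respectively.
On the third branch $u=1$, so $b$ plays no role and we check $F\geq0$
directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{First branch: $1\leq\alpha\leq\alpha_0$.}
With $s$ as in~\eqref{eq:first}, take
\[
  u:=\frac{2-s}{2s-3},\qquad
  \rho:=su=L_1(\alpha),\qquad
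  \lambda:=s+1,\qquad
  b:=\frac{\ell}{2(\rho-1)}.
\]
Since $5/3<s<\sqrt3$, we have $0<u<1$ and $\rho-1=(3-s^2)/(2s-3)>0$. Also
$\ell=u\lambda$, so $b/\lambda=(2-s)/(2(3-s^2))$. This is at least $1$,
because $2s^2-s-4\geq0$ for $s\geq s_0$. Hence $b\geq\lambda$,
and~\eqref{eq:load} holds.

By~\eqref{eq:first},
\[
  \lambda^2+\beta=s^2+2s+\alpha
  =\frac{s(2-s)(s+1)^2}{(s-1)^2}
  =\frac{2s-3}{(s-1)^2}\,\rho\lambda^2.
\]
Together with $u+s=2(s-1)^2/(2s-3)$, this gives the first form
of~\eqref{eq:balance}:
\[
  \ell^2+\beta u^2+\rho(\lambda^2+\beta)
  =u(u+s)(\lambda^2+\beta)=2u\rho\lambda^2=2\rho\lambda\ell.
\]
For $q\geq\lambda$,
\[
  F(q)=\alpha(\rho-1)q^2-\alpha\ell q+\frac\rho2(\lambda^2+\beta),
\]
and the vertex of this parabola is at $b$. Using $\rho\lambda=s\ell$
and~\eqref{eq:first},
\[
  2F(b)=\rho(\lambda^2+\beta)-\frac{\alpha\ell^2}{2(\rho-1)}
  =\frac{2s-3}{(s-1)^2}\bigl(\rho^2\lambda^2-s^2\ell^2\bigr)=0.
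\]
Thus~\eqref{eq:system} holds.

\medskip\noindent
\emph{Second branch: $\alpha_0<\alpha<4$.}
With $\rho=L_2(\alpha)$, $\delta$, and $k$ as in Lemma~\ref{lem:branches},
take
\[
  u:=k\delta,\qquad
  \lambda:=1+2u,\qquad
  b:=\frac{u-\delta}{1-u}.
\]
The inequalities in~\eqref{eq:second} say that $u<1$ and $b>1$. Its equations
give
\begin{equation}\label{eq:root}
  \beta=\frac{\lambda}{2k-1},
  \qquad
  k+u=k\rho=2u^2(4k-k^2-2).
\end{equation}
Therefore $(1-u)(\lambda-b)=\rho-2u^2=2u^2(k-1)(2-k)/k>0$, so $b<\lambda$.
Now~\eqref{eq:load} follows from $\lambda-\ell=u-\delta=(1-u)b$.

For the second form of~\eqref{eq:balance}, note that
$\rho(u-\delta)^2-\delta(\rho+u)^2=u^2-\rho\delta(1+4u)$. Hence,
by~\eqref{eq:root},
\begin{align*}
  (2k-1)&\bigl[\rho(\lambda-\ell)^2+\beta(\rho+u^2)-\delta\ell^2\bigr]\\
  &=(2k-1)u^2-\rho(2u-\delta)(1+4u)+(1+2u)(\rho+u^2)\\
  &=2u^2(k+u)+\rho(\rho-8u^2+4u\delta)\\
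  &=\frac\rho k\bigl[k\rho-2u^2(4k-k^2-2)\bigr]=0.
\end{align*}

For $1\leq q\leq\lambda$ we have $\int_0^qg=\lambda q-q^2/2+\beta/2$, so
\[
  2F(q)=(2\alpha\delta-\rho)q^2-2(\alpha\ell-\rho\lambda)q+\rho\beta
  =\frac{\rho}{2k-1}\bigl(Xq^2-2Yq+\lambda\bigr),
\]
where $X:=1+4u-2k$ and $Y:=1+4u-2ku$. Since $k(1-u)b=u(k-1)$,
\[
  k(1-u)(bX-Y)=u(k-1)X-k(1-u)Y=2u^2(4k-k^2-2)-k-u=0.
\]
So $bX=Y$, and then $bY=bX+2k(1-u)b=Y+2u(k-1)=\lambda$. Hence
$Xq^2-2Yq+\lambda=X(q-b)^2$, and~\eqref{eq:system} holds.

\medskip\noindent
\emph{Third branch: $\alpha\geq4$.}
Take $\rho:=\sqrt\alpha$, $u:=1$, and $\lambda:=\ell=\rho+1$.
Condition~\eqref{eq:load} holds for any $b$. The second form
of~\eqref{eq:balance} reads $(\rho^2-1)(\rho+1)=(\rho-1)(\rho+1)^2$, which is
true. So Lemma~\ref{lem:lower} applies. Moreover,
$\rho g(0)=\rho(\rho+\rho^2)=\alpha\ell$ and $g(q)\geq g(0)-\alpha q$.
By~\eqref{eq:derivative}, $F'(q)\geq\alpha(\rho-2)q\geq0$. Thus $F\geq0$, and
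Lemma~\ref{lem:upper} applies as well.
\end{proof}

\begin{remark}[One machine]
When $m=1$, no job runs past $\ell$, so the proof of Lemma~\ref{lem:upper}
uses $F$ only at $q=0$. The third-branch parameters are balanced for every
$\alpha>1$. The same argument therefore gives the single-machine guarantee
$\sqrt\alpha$ of~\cite{ac}.
\end{remark}

\section{Conclusion}

The exact robustness of Smith's rule follows from one pair of prices for
machine time. The upper bound uses only two facts about a list schedule: no
machine is idle before the smallest final load, and no job starts after it.
The equations that make the three-class instance tight also give the slack a
double zero, and convexity then extends the bound to all jobs. The three
branches correspond to large jobs that reach the fill level $\lambda$, large
jobs that end below it, and no large jobs at all.

\section*{Declaration of AI Assistance}
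This paper was written by an AI system. No step of the proof relies on
computer algebra or numerical computation.

\begin{thebibliography}{99}

\bibitem{agk}
S.~Anand, N.~Garg, and A.~Kumar.
Resource augmentation for weighted flow-time explained by dual fitting.
In \emph{Proc.\ SODA}, 2012.

\bibitem{asv}
M.~von Aspern, A.~S. Schulz, and E.~Vairo.
Via a new LP relaxation: Stronger performance guarantees for WSEPT, and an
LP-based proof of Kawaguchi \& Kyan.
arXiv:2611.30731, 2026.

\bibitem{ac}
O.~Ayalon and I.~R. Cohen.
The exact robustness of Smith's rule with predicted processing times.
arXiv:2610.32197, 2026.

\bibitem{alt21}
Y.~Azar, S.~Leonardi, and N.~Touitou.
Flow time scheduling with uncertain processing time.
In \emph{Proc.\ STOC}, 2021. arXiv:2103.05604.

\bibitem{alt22}
Y.~Azar, S.~Leonardi, and N.~Touitou.
Distortion-oblivious algorithms for minimizing flow time.
In \emph{Proc.\ SODA}, 2022. arXiv:2109.08424.

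\bibitem{dw}
M.~E. Dyer and L.~A. Wolsey.
Formulating the single machine sequencing problem with release dates as a
mixed integer program.
\emph{Discrete Applied Mathematics}, 26:255--270, 1990.

\bibitem{gqssw}
M.~X. Goemans, M.~Queyranne, A.~S. Schulz, M.~Skutella, and Y.~Wang.
Single machine scheduling with release dates.
\emph{SIAM Journal on Discrete Mathematics}, 15(2):165--192, 2002.

\bibitem{js}
S.~J\"ager and M.~Skutella.
Generalizing the Kawaguchi--Kyan bound to stochastic parallel machine
scheduling.
In \emph{Proc.\ STACS}, 2018. arXiv:1801.01105.

\bibitem{kashaev}
D.~Kashaev.
Selfish, local and online scheduling via vector fitting.
In \emph{Proc.\ SODA}, pages 3841--3871, 2026. arXiv:2505.10082.

\bibitem{kk}
T.~Kawaguchi and S.~Kyan.
Worst case bound of an LRF schedule for the mean weighted flow-time problem.
\emph{SIAM Journal on Computing}, 15(4):1119--1129, 1986.

\bibitem{schw}
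U.~Schwiegelshohn.
An alternative proof of the Kawaguchi--Kyan bound for the
Largest-Ratio-First rule.
\emph{Operations Research Letters}, 39(4):255--259, 2011.

\bibitem{smith}
W.~E. Smith.
Various optimizers for single-stage production.
\emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.

\end{thebibliography}

\end{document}
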